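\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}

\title{An irreducible fourth-rank Killing tensor for a stationary Einstein spacetime in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov {\sl et al} (2018 {\sl Phil.\ Trans.\ R.\ Soc.} A {\bf 376} 20170430) have asked for four-dimensional Einstein metrics with two commuting Killing vectors, one timelike and one spacelike, that admit Killing tensors of higher order. We give an explicit example with negative cosmological constant. It is a Siklos gravitational wave whose geodesic flow is made completely integrable by a Killing tensor $Y$ of rank four. The construction extends the wave operator by a reflection, splits it into two modified anharmonic oscillator Hamiltonians and projects their corrected symmetrized product. This also yields a fourth-order operator commuting with the d'Alembertian. We then prove that every local Killing tensor, whatever its rank, is a polynomial in the two Killing vectors, the metric and $Y$, so that $Y$ is irreducible. Lorentzian examples follow in every higher dimension and, from dimension six on, for a cosmological constant of either sign or zero.
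\end{abstract}

%========================================================================
\section{Introduction}

A Killing tensor of rank $d$ is a first integral of the geodesic flow that is a homogeneous polynomial of degree $d$ in the momenta, with smooth coefficients. It is called irreducible if it is not a polynomial in Killing tensors of lower rank. The geodesics of the Kerr metric are integrable because a second-rank tensor of this kind supplements the metric and the two Killing vectors \cite{carter, walker}. Whether a tensor of higher rank can play the same part for some other solution of the Einstein equations is a long-standing question. In the problem list of Bolsinov, Matveev, Miranda and Tabachnikov \cite[section 3.1.2]{bmmt}, it takes the form of constructing stationary axially symmetric four-dimensional Einstein metrics with Killing tensors of higher order. The symmetry assumption is defined there as the existence of two commuting Killing vectors, one timelike and the other spacelike.

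Numerical work led Brink to search for fourth-rank tensors in stationary axisymmetric vacua \cite{brink}, but the rigorous results on the proposed candidates have been negative \cite{kruglikov, maciejewski, vollmer}. On the constructive side, Eisenhart lifts of integrable tops and of the Calogero model give Lorentzian metrics with irreducible tensors of higher rank \cite{gibbons, galajinsky}, which however are not Einstein. Ricci-flat lifts with tensors of rank three or four have been obtained at the price of two time directions \cite{cariglia}. Tensors of high rank can also be generated as Poisson brackets of second-rank ones \cite{gray}. We know of no earlier Lorentzian Einstein metric in four dimensions whose integrability requires a tensor of rank greater than two.

A method for producing integrals of high order was used by Quesne to prove the superintegrability of the Tremblay-Turbiner-Winternitz Hamiltonians with odd index \cite{quesne}. Building on \cite{dunkl, poly}, she extends the Hamiltonian by reflections, so that it becomes a sum of modified oscillator Hamiltonians permuted by a finite group. Their symmetrized product is invariant under the group and can therefore be projected back on the original system.

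Here we apply this idea to the wave operator of a spacetime, the reflection being taken in its conformal boundary. We consider, for $y>0$ and any real $\eps \ne 0$, the Lorentzian metric
\begin{equation}
  g = \frac{dx^2 + dy^2 + 2\,du\,dv - V du^2}{y^2}, \qquad V = x^2 + y^2 + \eps (x^3 + 3xy^2),  \label{eq:g}
\end{equation}
with geodesic Hamiltonian
\begin{equation}
  H = y^2 (p_x^2 + p_y^2 + 2 p_u p_v + V p_v^2).  \label{eq:H}
\end{equation}
We shall show that $\Ric = -3g$ and that
\begin{equation}
  Y = \bigl[2 p_x p_y + (2xy + 3\eps x^2 y + \eps y^3)\, p_v^2\bigr]^2
      - 4H \left(\frac{p_x^2}{y^2} + 2 \eps x p_v^2\right)  \label{eq:Y}
\end{equation}
is a Killing tensor. Our main result is that {\em on every connected open subset of the spacetime, the Killing tensors of $g$ generate exactly the polynomial algebra $\R[p_u, p_v, H, Y]$}. Thus all tensors of rank at most three are polynomials in $p_u$, $p_v$ and $H$, and $Y$ cannot be obtained from them by products or Poisson brackets. This answers the question of \cite{bmmt}.

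%========================================================================
\section{Exchange operator formalism for a Siklos wave}

Metrics of the form (\ref{eq:g}), with an arbitrary profile $V$, are due to Siklos \cite{siklos, podolsky}. Let us recall their curvature in any dimension $n \ge 4$, since this will be needed in section 5. Add $|dz|^2$, $z \in \R^{n-4}$, to the numerator of (\ref{eq:g}), let $V$ depend on $(x, y, z)$ and denote by $\Delta$ the flat Laplacian in these variables. The pp-wave $g_0 = y^2 g$ satisfies
\[
  \Ric_0 = \tfrac12 \Delta V\, du^2, \qquad \operatorname{Hess}_0 y = - \tfrac12 V_y\, du^2, \qquad
  \Box_0 y = 0, \qquad |dy|_0^2 = 1.
\]
The formula for a conformal change of metric then gives
\begin{equation}
  \Ric = -(n-1) g + \frac12 \left(\Delta V - \frac{n-2}{y} V_y\right) du^2.  \label{eq:ricci}
\end{equation}

Until section 5 we take $n=4$. The profile in (\ref{eq:g}) has $\Delta V = 4 + 12 \eps x = 2V_y/y$, so that $g$ is Einstein. The Killing vector $\partial_u + c\, \partial_v$ has squared norm $(2c - V)/y^2$. On any region $|V| < 2c$, the commuting fields $\partial_u - c\, \partial_v$ and $\partial_u + c\, \partial_v$ are therefore timelike and spacelike, respectively, as required in \cite{bmmt}.

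The reason for our choice of $V$ is that it is also a sum of two one-body potentials,
\begin{equation}
  V = w(q_+) + w(q_-), \qquad q_{\pm} = x \pm y, \qquad w(q) = \tfrac12 (q^2 + \eps q^3).  \label{eq:w}
\end{equation}
For such a sum, the Einstein equation reads
\[
  w''(q_+) + w''(q_-) = 2\, \frac{w'(q_+) - w'(q_-)}{q_+ - q_-}.
\]
It says that the trapezoidal rule is exact for $w''$, and this singles out the polynomials $w$ of degree at most three. We shall also use the difference
\begin{equation}
  U = w(q_+) - w(q_-) = 2xy + \eps(3x^2 y + y^3), \qquad U_x = V_y, \qquad U_y = V_x.  \label{eq:U}
\end{equation}

The d'Alembertian of $g$ is
$\Box = y^2 (\partial_x^2 + \partial_y^2 - 2y^{-1} \partial_y + 2 \partial_u \partial_v + V \partial_v^2)$. It is convenient to replace it by
\[
  L = y^{-1} (\Box + 2)\, y = y^2 (\partial_x^2 + \partial_y^2 + 2 \partial_u \partial_v + V \partial_v^2).
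\]
For any constant $\mu$, we have
\begin{equation}
  y^{-2} (L - \mu) = H_{\mu} + 2 \partial_u \partial_v, \qquad
  H_{\mu} = \partial_x^2 + \partial_y^2 - \frac{\mu}{y^2} + sV,  \label{eq:H-mu}
\end{equation}
where $s = \partial_v^2$ may be treated as a parameter. The mass of the field thus becomes the strength of a Calogero interaction between two particles at $q_+$ and $q_-$.

We now allow both signs of $y$. Let $\sigma$ be the reflection $y \to -y$, which exchanges the particles, and let
\[
  D = \partial_y - \frac{k}{y}\, \sigma
\]
be the associated Dunkl operator. From
\begin{equation}
  \sigma D = - D \sigma, \qquad [D, y] = 1 + 2k\sigma, \qquad D^2 = \partial_y^2 - \frac{k(k - \sigma)}{y^2},
  \label{eq:D}
\end{equation}
one obtains
\begin{equation}
  [D, y^2] = 2y, \qquad [D^2, y] = 2D, \qquad [D^2, y^3] = 6y^2 D + 6y + 4ky\sigma.  \label{eq:D-com}
\end{equation}
The extended Hamiltonian
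\[
  \cH = \partial_x^2 + D^2 + sV
\]
commutes with $\sigma$. On even functions of $y$, it reduces to $H_{\mu}$ with $\mu = k(k-1)$.

%========================================================================
\section{Modified oscillator Hamiltonians and integrability of the geodesic flow}

By (\ref{eq:w}), $\cH$ is the sum of the two modified oscillator Hamiltonians
\[
  \cH_{\pm} = \tfrac12 (\partial_x \pm D)^2 + s\, w(q_{\pm}),
\]
which are interchanged by $\sigma$. Their difference
\[
  \cT = \cH_+ - \cH_- = 2 \partial_x D + sU
\]
anticommutes with $\sigma$. Equations (\ref{eq:U}) and (\ref{eq:D-com}) give
\begin{align*}
  [\partial_x^2, U] &= 2 V_y \partial_x + 6 \eps y, \\
  [D^2, U] &= 2 V_x D + 6 \eps y + 4 \eps k y \sigma, \\
  [\partial_x D, V] &= V_x D + V_y \partial_x + 6 \eps y,
\end{align*}
whence
\begin{equation}
  [\cH, \cT] = s\, [\partial_x^2 + D^2, U] - 2s\, [\partial_x D, V] = 4 \eps k s\, y \sigma.  \label{eq:H-T}
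\end{equation}

For $\eps = 0$, each $\cH_{\pm}$ is conserved, as in \cite{quesne}. The cubic term spoils this property, but the symmetrized product can still be repaired. Since $2(\cH_+ \cH_- + \cH_- \cH_+) = \cH^2 - \cT^2$, it is enough to consider $\cT^2$. From (\ref{eq:D}) and (\ref{eq:H-T}),
\[
  [\cH, \cT^2] = 4 \eps k s\, [\cT, y]\, \sigma = 8 \eps k s\, (\sigma + 2k)\, \partial_x.
\]
As $[\cH, x] = 2 \partial_x$, it follows that
\begin{equation}
  \cY = \cT^2 - 4 \eps k s\, (\sigma + 2k)\, x  \label{eq:ext-Y}
\end{equation}
commutes with both $\cH$ and $\sigma$.

To project $\cY$, put $\hat T = 2 \partial_x \partial_y + sU$. Because $\cT$ maps even functions to odd ones, $\cT^2$ acts on even functions as
\[
  \left(\hat T + \frac{2k}{y} \partial_x\right) \left(\hat T - \frac{2k}{y} \partial_x\right)
  = \hat T^2 - \frac{4k(k-1)}{y^2} \partial_x^2 + 4ks + 12 \eps k s x.
\]
Apart from the constant $4ks$, the projection of (\ref{eq:ext-Y}) therefore depends on $k$ only through $\mu$. It is equal to
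\begin{equation}
  Y_{\mu} = \hat T^2 - 4 \mu \hat R, \qquad \hat R = y^{-2} \partial_x^2 + 2 \eps s x.  \label{eq:Y-mu}
\end{equation}
Any function on $y>0$ has an even extension, so $[H_{\mu}, Y_{\mu}] = 0$ holds on $y>0$ for all $\mu$ and $s$. The integrability of $H_{\mu}$ is not new. This is the two-body Calogero system in a cubic external field \cite{inozemtsev, poly-matrix}, also known as the Sawada-Kotera case of the H\'enon-Heiles system with an inverse-square term \cite{fordy}. What matters here is that its potential solves the Einstein equation and that its coupling constant is the mass.

We can now remove $\mu$ by coupling constant metamorphosis \cite{hietarinta}. Setting $s = \partial_v^2$ and using (\ref{eq:H-mu}), we get
\[
  (L - \mu)\, Y_{\mu} = y^2\, Y_{\mu}\, y^{-2} (L - \mu).
\]
Both sides are polynomials in $\mu$. Write the powers of $\mu$ to the right of their coefficients and replace $\mu$ by $L$. The right-hand side vanishes, while the left-hand side becomes $[L, \hat Y]$, where
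\[
  \hat Y = \hat T^2 - 4 \hat R L.
\]
Hence $y \hat Y y^{-1}$ is a fourth-order operator commuting with $\Box$, $\partial_u$ and $\partial_v$. Its principal symbol is
\[
  Y = T^2 - 4HR, \qquad T = 2 p_x p_y + U p_v^2, \qquad R = y^{-2} p_x^2 + 2 \eps x p_v^2,
\]
which is (\ref{eq:Y}). As a direct check, the Hamiltonian vector field $\cG$ of $H$ satisfies
\[
  \cG T = - \frac{4 p_x}{y} H, \qquad \cG R = - \frac{2 p_x}{y} T,
\]
so that $\cG Y = 0$.

The four functions $p_u$, $p_v$, $H$, $Y$ are in involution. At $p_v = 0$, we have $H = y^2(p_x^2 + p_y^2)$ and $Y = -4p_x^4$, so their Jacobian with respect to the momenta does not vanish identically on any fibre. They are thus functionally independent, and the geodesic flow is completely integrable.

%========================================================================
\section{Killing tensors of arbitrary rank and irreducibility of $Y$}

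We now prove that there are no further Killing tensors. It suffices to work on a coordinate box. Indeed, $p_u$, $p_v$, $H$, $Y$ are algebraically independent on each fibre, so the polynomials found on overlapping boxes must agree. We allow complex coefficients and use the classical fact that the Killing tensors of a given rank form a finite-dimensional space \cite{thompson}. Let $F$ be one of rank $d$. We first determine its dependence on the coordinates, then its restriction to the null cone, and conclude by induction on $d$.

On the hypersurface $p_v = 1$, take $\mu = H$ as a coordinate instead of $p_u$ and write $p^2 = p_x^2 + p_y^2$. Then $2p_u = \mu y^{-2} - p^2 - V$, and $F$ becomes a polynomial $\tilde F$ in $p_x$, $p_y$, $\mu$. It is annihilated by
\begin{equation}
\begin{split}
  y^{-2} \cG &= 2 (p_x \partial_x + p_y \partial_y) + 2 \partial_u - V_x \partial_{p_x}
     - (V_y + 2 \mu y^{-3})\, \partial_{p_y} \\
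  & \quad + (V + \mu y^{-2} - p^2)\, \partial_v.
\end{split}  \label{eq:flow}
\end{equation}
Only the term $-p^2 \partial_v$ raises the degree in $(p_x, p_y)$ by two, so the part of $\tilde F$ of highest degree is independent of $v$. Thus $\partial_v \tilde F$ is a solution of lower degree. On iterating, we see that $\tilde F$ is a polynomial in $v$.

Let $\cA$ be the ring of polynomials in $x$, $y$, $y^{-1}$, $\log y$ whose coefficients are smooth functions of $u$. It is closed under differentiation, and under integration in $x$ and in $y$. Suppose that
\[
  A = \sum_{i=0}^m a_i(x, y, u)\, p_x^{m-i} p_y^i
\]
is such that $(p_x \partial_x + p_y \partial_y) A$ has coefficients in $\cA$. These coefficients are $\partial_x a_0$, $\partial_x a_i + \partial_y a_{i-1}$ and $\partial_y a_m$. By recursion from either end,
\[
  \partial_x^{i+1} a_i \in \cA, \qquad \partial_y^{m-i+1} a_i \in \cA.
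\]
The second relation shows that $a_i$ differs from an element of $\cA$ by a sum $\sum_{l \le m-i} c_l(x, u) y^l$. The first one, evaluated at $m-i+1$ values of $y$, then shows that each $c_l$ is a polynomial in $x$. Hence $a_i \in \cA$.

Now let $\tilde F_{jm}$ be the part of the coefficient of $v^j$ in $\tilde F$ that is homogeneous of degree $m$ in $(p_x, p_y)$. Equation (\ref{eq:flow}) expresses $(p_x \partial_x + p_y \partial_y) \tilde F_{jm}$ in terms of $\tilde F_{j,m+1}$, $\tilde F_{j,m+2}$ and the $\tilde F_{j+1,m'}$. We apply the preceding observation to each power of $\mu$, by descending induction on $j$ and then on $m$. It follows that all coefficients of $\tilde F$, and hence of $F$, belong to $\cA[v]$.

Next we examine $F$ near the conformal boundary. In the canonical variables $t = \log y$ and $\eta = y p_y$, we have
\[
  H = \eta^2 + y^2 (p_x^2 + 2p_u p_v + V p_v^2), \qquad \cG = 2 \eta\, \partial_t + y^2 \cG',
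\]
where $\cG'$ contains no $\partial_t$ and its coefficients depend on $t$ only as polynomials in $y^2$. Write $F$ as a finite sum $\sum_{j,m} y^j t^m F_{jm}$, with $F_{jm}$ independent of $t$. Then $\cG F = 0$ gives
\begin{equation}
  2 \eta\, [\, j F_{jm} + (m+1) F_{j,m+1}] = E_{jm},  \label{eq:indicial}
\end{equation}
where $E_{jm}$ is linear in $F_{j-2,m}$, $F_{j-4,m}$ and their derivatives. We claim that $F_{jm} = 0$ unless $m = 0$ and $j$ is even and nonnegative. Assume this for all smaller values of $j$, and let $m$ be the largest index with $F_{jm} \ne 0$.
\begin{itemize}
  \item If $j$ is odd or negative, or if $j > 0$ is even and $m \ge 1$, then $E_{jm} = 0$, and (\ref{eq:indicial}) gives $jF_{jm} = 0$.
  \item If $j = 0$ and $m \ge 1$, then $E_{0,m-1} = 0$, and (\ref{eq:indicial}) for the index $m-1$ gives $m F_{0m} = 0$.
\end{itemize}
Both cases are contradictory, which proves the claim. Therefore {\em $F$ is a polynomial in $x$, $y^2$, $v$, $p_x$, $y p_y$, $p_u$, $p_v$, with coefficients depending on $u$}.

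We turn to the null cone. Let $\cF$ be the space of restrictions to $\{H = 0,\ p_v = 1\}$ of the Killing tensors of rank $d$. It is finite-dimensional and stable under $\partial_u$ and $\partial_v$. Its elements are polynomials in $x$, $y$, $v$, $p_x$, $p_y$, with coefficients depending on $u$, so they make sense for all real $x$ and $y$. Put
\[
  P_{\pm} = p_x \pm p_y, \qquad h_{\pm} = \tfrac12 P_{\pm}^2 + w(q_{\pm}).
\]
Then $h_+ + h_- = -2p_u$ and $h_+ - h_- = T$. By (\ref{eq:flow}) with $\mu = 0$, the elements of $\cF$ are annihilated by
\begin{equation}
  X + 2 \partial_u + (h_+ + h_- - P_+^2 - P_-^2)\, \partial_v, \qquad
  X = 2 \sum_{\pm} \bigl[P_{\pm} \partial_{q_{\pm}} - w'(q_{\pm})\, \partial_{P_{\pm}}\bigr].  \label{eq:null}
\end{equation}

The field $X$ describes two independent oscillators. The potential $w$ has a minimum $0$ at $q = 0$ and a nondegenerate local maximum $h_* = 2/(27 \eps^2)$. The oscillations with $0 < h_{\pm} < h_*$ fill a family of tori, on which
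\[
  X = \nu(h_+)\, \partial_{\varphi_+} + \nu(h_-)\, \partial_{\varphi_-}
\]
in angle variables. The frequency $\nu$ is analytic. It is not constant, since the period diverges logarithmically as $h \to h_*$.

Suppose that a nonzero polynomial $A(q_{\pm}, P_{\pm})$ satisfies $XA = \lambda A$. If its Fourier coefficient of index $(m_+, m_-)$ does not vanish identically, then $\lambda = {\rm i}\,[m_+ \nu(h_+) + m_- \nu(h_-)]$ on an open set, which forces $m_+ = m_- = 0$. Thus $\lambda = 0$ and $A$ is constant on the tori. Write $A$ as a combination of $1$, $P_+$, $P_-$, $P_+ P_-$ whose coefficients are polynomials in $q_{\pm}$ and $h_{\pm}$. The maps $P_+ \to -P_+$ and $P_- \to -P_-$ preserve each torus, so only the first term is present, and it cannot depend on $q_{\pm}$. Hence $A$ is a polynomial in $h_+$ and $h_-$.

Consider the kernel $\cF_0$ of $\partial_v$ in $\cF$. An eigenvector $e^{\alpha u} A$ of $\partial_u$ in $\cF_0$ satisfies $XA = -2 \alpha A$, so $\alpha = 0$ and $\partial_u$ is nilpotent on $\cF_0$. If it were not zero, $\cF_0$ would contain an element $uA + B$, with $A \ne 0$ a polynomial in $h_{\pm}$ and $B$ a polynomial in $q_{\pm}$, $P_{\pm}$. Then $XB = -2A$, and averaging over the tori would give $A = 0$. Consequently $\cF_0$ consists of polynomials in $h_{\pm}$.

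Suppose that $\cF \ne \cF_0$. Since $\partial_v$ is nilpotent, some $G \in \cF$ has $A = \partial_v G$ nonzero and in $\cF_0$. Then $B = \partial_u G$ also lies in $\cF_0$, because $\partial_v B = \partial_u A = 0$. So $G = vA + uB + C(q_{\pm}, P_{\pm})$. Applying (\ref{eq:null}) and averaging over the tori, we obtain
\[
  2B + A\, [h_+ + h_- - \kappa(h_+) - \kappa(h_-)] = 0, \qquad
  \kappa(h) = \frac{\oint P\, dq}{\oint P^{-1} dq},
\]
where $\kappa$ is the time average of $P^2$. On fixing a generic value of $h_-$, we find that $\kappa$ is a rational function. However, as $h \to h_*$, its numerator tends to the area enclosed by the separatrix, while its denominator diverges logarithmically. Thus $\kappa$ is asymptotic to a positive multiple of $1/|\log(h_* - h)|$, which is impossible for a rational function. We conclude that $\cF = \cF_0$.

The restriction of $F$ to $\{H = 0,\ p_v = 1\}$ is therefore a polynomial in $p_u$ and $T$. We have seen that it is invariant under $(y, p_y) \to (-y, -p_y)$, which fixes $p_u$ and changes the sign of $T$. Hence it is a polynomial in $p_u$ and $T^2$. By homogeneity, and since $Y = T^2$ when $H = 0$, there are an integer $j \ge 0$ and a polynomial $\Psi$ such that
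\begin{equation}
  p_v^j F = \Psi(p_u, p_v, Y) \qquad \text{on } H = 0.  \label{eq:Psi}
\end{equation}
In each fibre, the real null cone is Zariski dense in the complex one, which is irreducible, so (\ref{eq:Psi}) also holds for complex momenta. Choose $j$ minimal and suppose that $j > 0$. On the null covectors with $p_v = 0$ and $p_y = {\rm i} p_x$, the quantities $p_u$ and $Y = -4p_x^4$ take arbitrary values. Then $\Psi$ is divisible by $p_v$, contrary to minimality. So $j = 0$.

Division by $H$, whose coefficient of $p_x^2$ never vanishes, now gives
\[
  F = \Psi(p_u, p_v, Y) + H F_1,
\]
where $F_1$ is a Killing tensor of rank $d-2$ (and is zero if $d < 2$). By induction, $F$ is a polynomial in $p_u$, $p_v$, $H$ and $Y$, with real coefficients if $F$ is real. This proves the main result. In particular, the tensors of rank at most three generate the Poisson-commutative algebra $\R[p_u, p_v, H]$, which does not contain $Y$.

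%========================================================================
\section{\boldmath The $n > 4$ case}

The example extends to any dimension. With the notation of section 2, put $r^2 = y^2 + |z|^2$ and take
\[
  V = x^2 + r^2 + \eps (x^3 + 3x r^2).
\]
Then $\Delta V = (n-2)(2 + 6 \eps x) = (n-2) V_y/y$. By (\ref{eq:ricci}), the corresponding Lorentzian metric $g_n$ satisfies $\Ric = -(n-1) g_n$. Let $H_n$ be its geodesic Hamiltonian, and let $p_r$ and $J^2$ be the radial momentum and the squared angular momentum in the $(y, z)$ space.

On the level $H_n = \mu$, after a change of time, the variables $(x, y, z)$ evolve with the Hamiltonian
\[
  p_x^2 + p_r^2 - \frac{M}{r^2} + V p_v^2, \qquad M = \mu \frac{r^2}{y^2} - J^2.
\]
The function $M$ involves only the angles and their momenta, so it is conserved. The pair $(x, r)$ then obeys the four-dimensional equations with $\mu$ replaced by $M$. It follows that
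\[
  Y_n = \bigl[2 p_x p_r + U(x, r)\, p_v^2\bigr]^2
        - 4 \left(\frac{r^2}{y^2} H_n - J^2\right) \left(\frac{p_x^2}{r^2} + 2 \eps x p_v^2\right)
\]
is a fourth-rank Killing tensor of $g_n$.

Restriction to a nondegenerate totally geodesic submanifold maps Killing tensors to Killing tensors and preserves products. The submanifold $z = 0$ is totally geodesic, being the fixed set of the isometry $z \to -z$. On it, $g_n$ and $Y_n$ restrict to $g$ and $Y$. A reduction of $Y_n$ to lower ranks would thus give one of $Y$, so $Y_n$ is irreducible.

Two further dimensions allow us to change the cosmological constant. For $n \ge 4$ and $\lambda \in \{-1, 0, 1\}$, consider the generalized Kottler metric (see, {\sl e.g.}, \cite{birmingham})
\begin{equation}
  \bar g = f\, d\theta^2 + \frac{d\rho^2}{f} + \rho^2 g_n, \qquad
  f = -1 - \lambda \rho^2 + (1 + \lambda) \rho^{1-n},  \label{eq:kottler}
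\end{equation}
where $g_4 = g$ and $Y_4 = Y$. By the warped product formulas, its Ricci tensor is $-\frac12 (f'' + n f'/\rho)$ times the metric on the base and $-[\rho f' + (n-1)(1 + f)]\, g_n$ on the fibre. Hence $\Ric = (n+1) \lambda\, \bar g$.

The function $f$ has a simple zero at $\rho = 1$. Take $\rho$ on the side where $f > 0$ and give $\theta$ the period $4\pi/|f'(1)|$. The base then closes up into a smooth disc, so $\bar g$ is Lorentzian and $\partial_{\theta}$ has a regular axis $\rho = 1$. The geodesic Hamiltonian is that of the disc plus $\rho^{-2} H_n$, and therefore commutes with $Y_n$. Finally, the axis is a totally geodesic copy of $g_n$, so $Y_n$ remains irreducible. For $\lambda = 0$, this gives a Lorentzian Ricci-flat metric with an irreducible fourth-rank Killing tensor in every dimension from six on.

%========================================================================
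\section{Conclusion}

We have constructed a four-dimensional Lorentzian Einstein metric with two commuting Killing vectors whose geodesic flow is integrable by means of a fourth-rank Killing tensor and of no tensor of lower rank. The whole algebra of its local Killing tensors has been determined, and the new integral has been lifted to a symmetry of the wave operator.

The construction rests on a coincidence of two conditions. The Einstein equation allows a Siklos profile to split into two one-body potentials when these are cubic. For such potentials, the symmetrized product of the modified oscillator Hamiltonians fails to be conserved only by a term that a linear function of $x$ can cancel.

Our metric is stationary and axially symmetric in the sense of \cite{bmmt}. It has a negative cosmological constant, and in four dimensions its spacelike Killing vectors have no axis. We have not decided whether there is a four-dimensional Ricci-flat example, in particular an asymptotically flat one, nor whether ranks greater than four can occur. These questions remain to be studied.

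%========================================================================
\end{document}
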